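\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\def\Z{\mathbb Z}
\def\P{\mathbb P}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Point-to-point connection probabilities in critical percolation:
a proof by folding paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van den Berg and Don proved that, in critical site percolation on $\Z^d$, a
point at distance $n$ from the origin is connected to it inside $[-4n,4n]^d$
with probability at least $c\,n^{-d^2}$. Their proof rests on Brouwer's fixed
point theorem. We give a short, elementary proof, for all $d\geq 2$, which
needs only the FKG and BK inequalities. An open path is cut in $d$ places and
the pieces are reflected so that they lead to the prescribed point.

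In the larger box $[-dn,dn]^d$ one cut can be saved, and the exponent improves
to $d(d-1)$.
\end{abstract}

\section{Introduction and statement of the main results}

We study site percolation on $\Z^d$, $d\geq2$, at its critical parameter $p_c$.
Write $\|x\|=\max_i|x_i|$, $\|x\|_1=\sum_i|x_i|$ and
$\Lambda(n)=[-n,n]^d\cap\Z^d$. The event that some open path inside $\Lambda$
joins $x$ and $y$ is denoted by $\{x\leftrightarrow y\text{ in }\Lambda\}$.
The purpose of this note is to give a simpler proof of the following theorem.

\begin{thm}[van den Berg and Don \cite{BD20}]\label{main}
For every $d\geq 2$ there exists $c=c(d)>0$ such that
\[
\P_{p_c}\bigl(0\leftrightarrow x\text{ in }\Lambda(4\|x\|)\bigr)
\geq \frac{c}{\|x\|^{d^2}}
\qquad\text{for all } x\in\Z^d\setminus\{0\}.
\]
\end{thm}

Before \cite{BD20}, Cerf \cite[Lemma 6.1]{C15} had obtained a bound of this
kind with exponent $2d(d-1)$, as a step towards his estimate of two-arm
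probabilities. The proof in \cite{BD20}, the only one of Theorem~\ref{main}
that we know of, uses a general form of Hammersley's inequality
\cite{H57,DT16} and a topological lemma derived from Brouwer's theorem. The
proof below uses neither, and it takes place entirely on the lattice.

The same method gives a better exponent if the box may be larger.

\begin{thm}\label{second}
For every $d\geq 2$ there exists $c=c(d)>0$ such that
\[
\P_{p_c}\bigl(0\leftrightarrow x\text{ in }\Lambda(\|x\|_1)\bigr)
\geq \frac{c}{\|x\|^{d(d-1)}}
\qquad\text{for all } x\in\Z^d\setminus\{0\}.
\]
\end{thm}

If $x,y\in\Lambda(n)$, then $x+\Lambda(\|y-x\|_1)\subset\Lambda((2d+1)n)$. So
translation invariance gives:

\begin{cor}\label{cor}
There exists $c'=c'(d)>0$ such that, for $n\geq1$ and $x,y\in\Lambda(n)$,
\[
\P_{p_c}\bigl(x\leftrightarrow y\text{ in }\Lambda((2d+1)n)\bigr)
\geq \frac{c'}{n^{d(d-1)}}.
\]
\end{cor}

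\noindent{\bf Remarks:}

(i) For $d\leq4$ we have $\|x\|_1\leq4\|x\|$, so Theorem~\ref{second} is
stronger than Theorem~\ref{main}. For $d\geq5$ neither statement contains the
other. The proof of Theorem~\ref{main} does not use Theorem~\ref{second}.

(ii) As pointed out in \cite{BD20}, Cerf's application allows the size of the
box to depend on $d$; it is the exponent that matters there. For $d=3$ the
exponents in \cite{C15}, in \cite{BD20} and in Corollary~\ref{cor} are $12$,
$9$ and $6$.

\subsection{Main ideas in the proof of Theorem \ref{main}}

Let $n=\|x\|$. The earlier proofs first find vertices that are not too unlikely
to be connected to $0$, then write $x$ as a sum of such vertices, and finally
apply FKG. Cerf uses $2d$ vertices, in mirror-image pairs. Van den Berg and Don
use only $d$, chosen on $d$ separate paths. Changing one of these vertices may
change every coordinate of the sum. All $d$ choices must therefore be made at
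once, and this is where topology enters.

We work with consecutive pieces of a \emph{single} path. Cut the path where it
meets a hyperplane and reflect one of the two parts. This moves one endpoint,
relative to the other, perpendicularly to the hyperplane. The displacement
depends on the hyperplane, but not on where the path meets it. So the
coordinates of the endpoint can be adjusted one at a time, with one cut for
each. In this way every infinite self-avoiding path has an initial segment that
can be folded, with $d$ cuts, into a path from $0$ to (almost) $x$ inside
$\Lambda(4n)$.

There are about $n^d$ possible positions for each cut, so about $n^{d^2}$ in
all. If the probability in Theorem~\ref{main} were much smaller than
$n^{-d^2}$, a union bound would rule out infinite open paths even slightly
above $p_c$.

Several ingredients are borrowed. The union bound is a variant of Hammersley's
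argument \cite{H57}; see also \cite{DT16}. Gluing reflected connections by FKG
comes from \cite{C15}. In Step~2 of Section~\ref{completion} a running error is
kept bounded by giving each new term the opposite sign, a device also used in
\cite{BD20}. Lemma~\ref{fold} is a form of the classical reflection principle.
Related reflections of parts of a path occur in Littelmann's path model
\cite{L95}, and the directions in which we move the endpoint are those of the
Messager--Miracle-Sol\'e inequalities for the Ising model \cite{MM77}. No
result of these last two papers is needed.

\section{Proof of Theorem \ref{main}}

\subsection{Preliminaries}

Let $\theta(p)$ be the $\P_p$-probability that an infinite self-avoiding open
path starts at $0$. Recall that $0<p_c<1$ and that $\theta(p)>0$ for $p>p_c$.
We use two standard inequalities (see \cite[Chapter~2]{G99}) for increasing
events $A_1,\dots,A_r$ that depend on finitely many sites.
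\begin{itemize}
\item FKG: $\P_p(A_1\cap A_2)\geq\P_p(A_1)\P_p(A_2)$.
\item BK: the probability that $A_1,\dots,A_r$ occur disjointly is at most
$\prod_i\P_p(A_i)$. Here `disjointly' means that there are pairwise disjoint
sets $S_1,\dots,S_r$ of open sites such that $S_i$ being open guarantees $A_i$.
\end{itemize}

A \emph{path} is a sequence of vertices, not necessarily distinct, in which
consecutive vertices are neighbours. Their differences are its \emph{steps}. A
\emph{symmetry} is a linear map that permutes the coordinates and changes some
of their signs. Symmetries preserve every box $\Lambda(R)$.

From now on we fix $x\neq0$ and put $n=\|x\|$. We may assume that
$0\leq x_i\leq n$ for all $i$. A vertex $y$ is \emph{close to $x$} if
$\|\sigma y-x\|\leq1$ for some symmetry $\sigma$.

\subsection{Reduction to a statement about paths}

\begin{defn}
An \emph{$m$-folding} of a finite path is a path from $0$ obtained by cutting
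its sequence of steps into $m+1$ consecutive, possibly empty, pieces and
applying a symmetry to each piece.

We say that \emph{$m$ cuts suffice in $\Lambda$} if every infinite
self-avoiding path from $0$ has an initial segment with an $m$-folding that
lies in $\Lambda$ and ends close to $x$.
\end{defn}

\begin{prop}\label{cuts}
In $\Lambda(4n)$, $d$ cuts suffice.
\end{prop}

Since $|\Lambda(4n)|\leq(9n)^d$, Theorem~\ref{main} follows from this
deterministic proposition and the next lemma.

\begin{lem}\label{count}
Let $\Lambda=\Lambda(R)$ with $R\geq n$. If $m$ cuts suffice in $\Lambda$, then
\[
\P_{p_c}(0\leftrightarrow x\text{ in }\Lambda)\geq c\,|\Lambda|^{-m},
\]
where $c>0$ depends only on $d$ and $m$.
\end{lem}

\begin{proof}
Fix $p>p_c$. For $u,v\in\Lambda$ let $E(u,v)$ be the event that there is a path
in $\Lambda$ from $u$ to $v$ whose vertices other than $u$ are open, and let
$\tau(u,v)$ be its $\P_p$-probability. By FKG,
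$\tau(u,v)\tau(v,w)\leq\tau(u,w)$. In particular, if $v\in\Lambda$ is close to
$x$, then $p^d\tau(0,v)\leq\tau(0,x)$, because some symmetric image of $v$ is
joined to $x$ by at most $d$ steps in $\Lambda$.

A \emph{skeleton} consists of vertices $v^0=0,v^1,\dots,v^{m+1}$ in $\Lambda$,
with $v^{m+1}$ close to $x$, and symmetries $\sigma_0,\dots,\sigma_m$. There
are at most $K|\Lambda|^m$ skeletons, where $K=K(d,m)$. Each of them satisfies
\begin{equation}\label{weight}
\prod_{j=0}^m\tau(v^j,v^{j+1})\leq\tau(0,v^{m+1})\leq p^{-d}\tau(0,x).
\end{equation}

Suppose that $\gamma$ is an infinite self-avoiding open path from $0$. Fold an
initial segment of $\gamma$ as in the hypothesis. Record, as a skeleton, the
endpoints of the pieces of the folded path and the symmetries that turn these
pieces back into those of $\gamma$. Do the same with the rest of $\gamma$
(translated to start at $0$), and so on, $N$ times in all. This gives $N$
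skeletons and $N(m+1)$ consecutive pieces of $\gamma$.

A piece that starts at $u$ and has data $v^j,v^{j+1},\sigma_j$ is the image,
under the lattice automorphism $w\mapsto u+\sigma_j(w-v^j)$, of a path in
$\Lambda$ from $v^j$ to $v^{j+1}$. So it guarantees the corresponding image of
the event $E(v^j,v^{j+1})$, and it ends at $u+\sigma_j(v^{j+1}-v^j)$. Thus the
$N$ skeletons determine all $N(m+1)$ events. These events occur disjointly,
since the pieces without their first vertices are disjoint. Applying BK and
\eqref{weight}, and summing over the skeletons, we get
\[
0<\theta(p)\leq\bigl(K|\Lambda|^m\,p^{-d}\,\tau(0,x)\bigr)^N .
\]
As $N$ is arbitrary, the expression in brackets is at least $1$. Hence
\[
\P_p(0\leftrightarrow x\text{ in }\Lambda)=p\,\tau(0,x)
\geq p^{d+1}K^{-1}|\Lambda|^{-m}.
\]
Both sides are polynomials in $p$, so we may let $p\downarrow p_c$.
\end{proof}

\subsection{Jumps and their realization by cuts}

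To prove Proposition~\ref{cuts} we let a point $y$ make the steps of a given
path, and allow it to \emph{jump} now and then. There are two kinds of jumps.
\begin{itemize}
\item A \emph{reduction} of coordinate $i$ moves $y_i$ towards $-y_i$ by an
even amount $2a$, where $0\leq a\leq|y_i|$.
\item A \emph{transfer} from coordinate $i$ to coordinate $j\neq i$ lowers
$|y_i|$ by an integer $a\geq0$ and adds either $a$ or $-a$ to $y_j$. It is
allowed if, before the jump, $|y_i|-a\geq|y_j|$.
\end{itemize}
A \emph{route along $\gamma$} starts at $0$ and makes the steps of a finite
initial segment of $\gamma$, in order, with some jumps inserted before, between
or after them.

\begin{lem}\label{fold}
If a route along $\gamma$ has $m$ jumps and stays in $\Lambda=\Lambda(R)$, then
an initial segment of $\gamma$ has an $m$-folding that lies in $\Lambda$ and
ends at the same vertex as the route.
\end{lem}

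\begin{proof}
Let $\pi$ be the path formed by the route before its first jump, and let $y$ be
the endpoint of $\pi$. The jump goes from $y$ to $y-a\beta$, where
$0\leq a\leq\langle y,\alpha\rangle$ and
\[
\alpha=\pm e_i,\ \beta=2\alpha\quad\text{(reduction)},\qquad\text{or}\qquad
\alpha=\beta=\pm e_i\pm e_j\quad\text{(transfer)}.
\]
Here $e_1,\dots,e_d$ are the unit vectors. In both cases the reflection
$\rho(v)=v-\langle v,\alpha\rangle\beta$ is a symmetry.

The integer $\langle\pi(s),\alpha\rangle$ starts at $0$, changes by at most $1$
at each step, and ends at a value $\geq a$. So there is a last time $t$ at
which it equals $a$, and it is at least $a$ from then on. Apply $\rho$ to the
first $t$ steps of $\pi$. The result is the path
\[
\pi'(s)=\begin{cases}\rho(\pi(s)), & s\leq t,\\
\pi(s)-a\beta, & s\geq t,\end{cases}
\]
which ends at $y-a\beta$. For every $s$, the vertex $\pi'(s)$ lies on the line
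segment from $\pi(s)$ to $\rho(\pi(s))$, and hence in $\Lambda$.

Replace $\pi$ and the first jump by $\pi'$, and repeat with the next jump. Each
of the $m$ rounds applies one symmetry to all steps before some time, and so
makes at most one new cut.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}\label{completion}

\begin{proof}[Proof of Proposition \ref{cuts}]
Let $\gamma$ be an infinite self-avoiding path from $0$. By Lemma~\ref{fold} it
is enough to find a route along $\gamma$, with $d$ jumps, that stays in
$\Lambda(4n)$ and ends close to $x$. The coordinates that grow too much will
pass their excess to those that stay small. A trial run tells us which are
which, and when to stop.

\medskip\noindent
\emph{Step 1: the trial run.} A point $b$ starts at $0$ and makes the steps of
$\gamma$. Whenever one of its coordinates has absolute value $3n$, its next
move is not a step but a \emph{push}: the $j$th push lowers the absolute value
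of that coordinate by $x_j$. (If $x_j=0$, the next move is again a push.) Call
a coordinate \emph{small} until its absolute value first reaches $n$, and
\emph{large} from then on. The difference
\[
(\text{number of small coordinates})-(\text{number of pushes so far})
\]
starts at $d$ and drops by at most $1$ at each move. We stop as soon as it is
$0$. This does happen: otherwise there would be fewer than $d$ pushes, and
$\gamma$ would be bounded because $b$ stays in $\Lambda(3n)$.

From now on `small' and `large' refer to the end of the run. Let $k$ be the
number of pushes. After permuting the coordinates of $\gamma$, we may assume
that the small ones are $1,\dots,k$. For $j\leq k$ let $z_j$ be the final value
of $b_j$, so that $|z_j|<n$.

\medskip\noindent
\emph{Step 2: transfers.} A second point $y$ makes the same steps as $b$. When
$b$ makes its $j$th push, in a large coordinate $i$, the point $y$ instead
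transfers an amount $a_j$ from coordinate $i$ to coordinate $j$. We choose the
amounts so that
\begin{equation}\label{track}
|y_i-b_i|\leq n\qquad\text{for every large $i$, at all times.}
\end{equation}
Suppose that \eqref{track} holds just before the $j$th push, and that $b_i=3n$
(the case $b_i=-3n$ is its mirror image). Put
\[
a_j=\begin{cases}x_j+|z_j|, & \text{if } y_i\geq b_i,\\
\max(x_j-|z_j|,\,0), & \text{if } y_i<b_i.\end{cases}
\]
The error $y_i-b_i$ changes by $x_j-a_j$. This number lies in $[-n,0]$ in the
first case and in $[0,n]$ in the second, so \eqref{track} is preserved. In
particular the new value of $y_i$ is at least $(3n-x_j)-n\geq n$. Before the
transfer $|y_j|=|b_j|<n$, so the transfer is allowed.

If $a_j>0$, then $a_j=x_j\pm|z_j|$. We can therefore choose the sign in the
transfer so that the final value $z_j\pm a_j$ of $y_j$ has absolute value
$x_j$, and we call coordinate $j$ \emph{settled}. If $a_j=0$ we omit the jump;
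note that in this case $|z_j|\geq x_j$.

The route of $y$ stays in $\Lambda(4n)$: large coordinates are bounded by
$3n+n$, and small ones by $n+a_j\leq3n$.

\medskip\noindent
\emph{Step 3: reductions.} Let $i$ be a coordinate, small or large, that is not
settled. There is a moment at which $|y_i|\geq x_i$ and after which no transfer
involves $i$. Indeed, if $i$ is small, take the end of the route. If $i$ was
pushed, take the moment just after its last push. If $i$ is large but was never
pushed, take a moment at which $|y_i|=|b_i|=n$.

Consider the \emph{last} moment at which $|y_i|\geq x_i$. Let $h$ be the value
of $y_i$ at that moment, say $h\geq x_i$ (the other sign is again the mirror
image), and let $w$ be its final value. Either this moment is the end of the
route and $w=h$, or $|w|<x_i$. In both cases $0\leq w+x_i\leq2h$. So at this
moment we may insert a reduction of coordinate $i$ by
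$2\lfloor(w+x_i)/2\rfloor$. The final value of $y_i$ becomes $-x_i$ or
$-x_i+1$.

The route still stays in $\Lambda(4n)$. The reduction itself does not increase
$|y_i|$, and the later values of $y_i$, if there are any, lay in $(-n,n)$ and
are shifted by less than $2n$. The other jumps remain allowed, since no later
one involves $i$.

Do this for each unsettled coordinate. The resulting route has one jump for
each of the $d$ coordinates, and at its end $\bigl||y_i|-x_i\bigr|\leq1$ for
all $i$. This proves Proposition~\ref{cuts}, and with it Theorem~\ref{main}.
\end{proof}

\section{Proof of Theorem \ref{second}}

By Lemma~\ref{count} it is enough to show that $d-1$ cuts suffice in
$\Lambda(\|x\|_1)$. In this box all jumps can be left until the end. We may
assume that $x_1=n$. For $z\in\Z^d$ let $z^*$ list $|z_1|,\dots,|z_d|$ in
decreasing order, and put
\[
F(z)=z_1^*-\sum_{j=2}^d\max(x_j-z_j^*,\,0).
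\]
One step changes a single entry of $z^*$ by $1$, so it changes $F$ by at most
$1$. Moreover $F(0)\leq0$ and $F(z)\geq\|z\|-\|x\|_1+n$. Hence an infinite
self-avoiding path $\gamma$ from $0$ has a first vertex $z$ with $F(z)=n$, and
up to that vertex it stays in $\Lambda(\|x\|_1)$. After applying a symmetry to
$\gamma$, we may assume that $z=z^*$.

Follow $\gamma$ up to $z$, and then make one jump for each $j=2,\dots,d$. If
$z_j\geq x_j$, reduce coordinate $j$ to $x_j$ or $x_j+1$. If $z_j<x_j$, raise
it to $x_j$ by a transfer from coordinate $1$. The first coordinate decreases
to $F(z)=n$, so all these transfers are allowed. The route stays in
$\Lambda(\|x\|_1)$ and ends close to $x$, and Lemma~\ref{fold} completes the
proof. \qed

\end{document}
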